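\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\e}{\varepsilon}
\newcommand{\G}{\Gamma}
\newcommand{\C}{{\rm Cone}_\omega(G)}
\newcommand{\cC}{\mathcal C}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cX}{\mathcal X}
\newcommand{\cM}{\mathcal M}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\title{Homotopy types of asymptotic cones}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 20F69; Secondary: 20F06, 20F67, 55P15}
\keywords{asymptotic cone, homotopy type, small cancellation, Postnikov tower}

\begin{document}

\begin{abstract}
We construct a $2$--generated group $G$ such that every simply connected
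CW--complex of finite type with finite $\pi_2$ is weakly homotopy equivalent to
an asymptotic cone of $G$. In particular, this holds for every $2$--connected
finite complex. Moreover, for every simply connected compact homogeneous
Riemannian manifold, for example $S^2$, some asymptotic cone of $G$ is
bi--Lipschitz equivalent to the product of this manifold and an $\R$--tree.
\end{abstract}

\maketitle

\section{Introduction}

An {\it asymptotic cone} $\C$ of a finitely generated group $G$ is the limit,
along an ultrafilter $\omega$, of the spaces obtained by dividing the word
metric of $G$ by $n$ \cite{DW}. Its homotopy groups reflect the filling
properties of $G$. For instance, a group whose cones are all simply connected
has polynomial Dehn function \cite{Gr}, and a group whose cones are all
$n$--connected is of type $F_{n+1}$ \cite{Ri}.

Gromov \cite{Gr} asked which groups embed in $\pi_1(\C)$, and whether
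$\pi_1(\C)$ must be either trivial or uncountable. Erschler and Osin \cite{EO}
showed that every countable complex $M$ admits a $\pi_1$--injective embedding
in some cone. Dru\c tu and Sapir \cite{DS} constructed cones which are
tree--graded with prescribed pieces. A cone is homogeneous, so it contains a
copy of $M$ through each of its points, and in \cite{DS} the fundamental group
is a free product of uncountably many copies of $\pi_1(M)$.

The second question was answered by Ol'shanskii, Osin, and Sapir \cite{OOS},
who found a cone bi--Lipschitz equivalent to the product of an $\R$--tree and a
circle. Cornulier and Tessera \cite{CT} found cones with finite nontrivial
fundamental group. Both constructions use central extensions. The center
contributes an abelian topological group to the cone, and such a group is
weakly equivalent to a product of Eilenberg--MacLane spaces.

Both of Gromov's questions are instances of the following one.

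\begin{prob}
Which homotopy types occur among asymptotic cones of finitely generated groups?
\end{prob}

To our knowledge, it was not known whether a cone can have the weak homotopy
type of a sphere $S^n$, $n\ge2$, or of any other non--contractible simply
connected finite complex. We show that $2$--connected complexes of finite type
are subject to no restriction at all.

\begin{thm}\label{main}
There is a group $G$ generated by $2$ elements with the following property. Let
$M$ be a CW--complex such that
\begin{enumerate}
\item[(M1)] $M$ is simply connected and each $\pi_n(M)$ is finitely generated;
\item[(M2)] $\pi_2(M)$ is finite.
\end{enumerate}
Then there are an ultrafilter $\omega$ and a continuous map $\iota:M\to\C$ such
that $\iota_\ast:\pi_n(M)\to\pi_n(\C)$ is an isomorphism for every $n$.
\end{thm}

Taking products of Eilenberg--MacLane spaces and wedges of Moore spaces, we get

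\begin{cor}
Every sequence $A_3,A_4,\ldots$ of finitely generated abelian groups is the
sequence of homotopy groups of a $2$--connected asymptotic cone of $G$, and the
sequence of homology groups of a $2$--connected asymptotic cone of $G$.
\end{cor}

For homogeneous spaces we can drop (M2) and describe the cone metrically. The
next theorem applies to all spheres, complex Grassmannians, and compact
connected Lie groups.

\begin{thm}\label{hom}
The group $G$ can be chosen so that, in addition, the following holds. For every
compact connected Lie group $\G$ and every closed connected subgroup
$\Lambda\le\G$, some asymptotic cone of $G$ is bi--Lipschitz equivalent to the
product of an $\R$--tree and the Riemannian manifold $\G/\Lambda$.
\end{thm}

The proof has two parts. Suppose that a compact group $\G$ acts transitively by
isometries on a space $X$, and is efficiently generated by elements which move
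{\it every} point of $X$ only a little. Given a hyperbolic group $P$, we
construct an almost homomorphism $\rho:P\ast F_2\to\G$. We then use small
cancellation to equate each short element $s$ with $\rho(s)\approx1$ to an
element of $P$ with the same property. At a suitable scale the resulting
quotient of $P$ looks like the product of a tree and $X$. In particular, all
copies of $X$ are parallel. As in \cite{OOS}, the group $G$ is a limit of
hyperbolic groups.

In the second part we approximate the homotopy type of $M$ by finite spaces $X$
of this kind. Their points are tuples of cochains on a large finite complex,
subject to equations read off from the Postnikov tower of $M$.

Section 2 contains definitions and the results that we quote. Almost
homomorphisms and relators are constructed in Section 3, and the group $G$ in
Section 4. In Section 5 we build the finite approximations and prove both
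theorems.

\section{Preliminaries}

\subsection{Asymptotic cones}

All ultrafilters are non--principal ultrafilters on $\N$. The {\it ultralimit}
$\lim_\nu X_i$ of pointed pseudo--metric spaces $(X_i,dist_i)$ consists of the
sequences $(x_i)$ staying at bounded distance from the basepoints. The distance
is $\lim_\nu dist_i(x_i,y_i)$, and sequences at distance $0$ are identified.
Ultralimits are complete. We set $\C=\lim_\omega(G,\frac1n dist)$. If
$d_1<d_2<\ldots$ are integers and $\omega$ is the image of $\nu$ under
$i\mapsto d_i$, then $\C=\lim_\nu(G,\frac1{d_i}dist)$. Word length is denoted by
$|\cdot|$.

\subsection{Hyperbolic groups}

Let $P$ be a non--elementary torsion--free hyperbolic group and $\langle
a\rangle$ a maximal cyclic subgroup. The left cosets of $\langle a\rangle$ are
quasi--geodesics with uniformly bounded nearest point projections to each other,
and they satisfy the projection axioms of \cite{BBF}. We use the following
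consequence of \cite[Theorem 4.1, Section 2, and Lemma 3.6]{BBFS}.

\begin{lem}\label{proj}
There are $P$--invariant numbers $d_W(A,B)=d_W(B,A)$, defined for cosets $A,B\ne
W$, which differ by a bounded amount from the distance between the projections
of $A$ and $B$ to $W$, and which have the following property. For every
sufficiently large $\Theta$, the sets $[A,B]=\{W: d_W(A,B)>\Theta\}$ are finite
and carry invariant linear orders, $[B,A]$ is the reverse of $[A,B]$, and
\begin{enumerate}
\item[(a)] if $W\in[A,B]$, then the part of $[A,B]$ preceding $W$ is the ordered
set $[A,W]$, and each $V\in[A,W]$ satisfies $d_V(A,W)=d_V(A,B)$ and
$d_V(W,B)\le\Theta/10$;
\item[(b)] for any coset $E$, at most three elements of $[A,B]$ lie outside
$[A,E]\cup[E,B]$.
\end{enumerate}
\end{lem}

If a word $R$ is shortest in its conjugacy class, its {\it axis} $A_R$ is the
bi--infinite path through $1$ labelled $\ldots RRR\ldots$. The next lemma is the
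small cancellation theorem over hyperbolic groups \cite{Ol}. It matters for us
that $\mu$ and $C$ do not depend on the group. With such constants,
hyperbolicity and the Greendlinger lemma, which gives (b), can be found in
\cite[Section 4]{OOS}, and the assertion about torsion in \cite{DG,Co}.

\begin{lem}\label{sc}
There are absolute constants $\mu\in(0,1)$ and $C$ such that every torsion--free
hyperbolic group $H$ with a finite generating set admits $\e$ and $L_0$ with the
following property. Let $L\ge L_0$, and let $\mathcal R$ be a finite set of
words, shortest in their conjugacy classes, with lengths in $[L,2L]$. Suppose
that for $R,R'\in\mathcal R$ and $h\in H$, a subpath of $A_R$ of length $\mu L$
lies in the $\e$--neighborhood of $hA_{R'}$ only if $R=R'$ and $h\in\langle
R\rangle$. Let $N$ be the normal closure of $\mathcal R$. Then
\begin{enumerate}
\item[(a)] $H/N$ is torsion--free and its Cayley graph is $CL$--hyperbolic;
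\item[(b)] each $g\in N$ is a product of at most $C|g|/L$ conjugates of elements
of $\mathcal R^{\pm1}$. In particular, $|g|\ge L/C$ if $g\neq1$.
\end{enumerate}
\end{lem}

We fix a nontrivial $2$--generated torsion--free hyperbolic group $P_0$ with
property (T). By \cite{Ol}, one can take a quotient of a torsion--free uniform
lattice in $Sp(2,1)$. A nontrivial torsion--free hyperbolic quotient $P$ of
$P_0$, with the induced generators, will be called {\it admissible}. Such a group
is non--elementary. Applying property (T) to characteristic functions of balls in
$\ell^2(P)$, we see that the exponential growth rate of $P$ is at least some
$\alpha_0>0$ which depends only on $P_0$. From now on $C$ denotes various
constants depending only on $P_0$.

\subsection{Fibrations}

We say that a metric group is {\it LC} if for every $q\ge0$ and every
neighborhood $U$ of the identity, all maps from $S^q$ to some smaller
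neighborhood are null--homotopic in $U$.

\begin{lem}\label{fib}
Let $E\to B$ be a continuous open epimorphism of complete metric abelian groups
whose kernel is LC. Then it is a Serre fibration. If $E$ is LC, then so is $B$.
\end{lem}

\begin{proof}
Consider a map from a finite--dimensional compact metric space to $B$. By
Michael's selection theorem \cite[Theorem 1.2]{Mi}, a lift to $E$ given on a
closed subset extends to a neighborhood of this subset. For a homotopy
$F:I^q\times I\to B$, apply this to $F(y,t)-F(y,s)$ and the zero lift on
$\{s=t\}$. Adding up lifts of short increments, we obtain the covering homotopy
property.

Now take a sequence of maps $(D^q,\partial D^q)\to(B,0)$ converging uniformly to
$0$. They form one map on the one--point compactification of a disjoint union of
discs. Hence almost all of them have lifts, and the lifts converge to $0$. The
boundaries of the lifts bound small discs in the kernel. This gives small spheres
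in $E$, which contract in small sets if $E$ is LC. Projecting the contractions,
we see that $B$ is LC.
\end{proof}

\subsection{Fine groups}

A {\it length function} on a group $\G$ is a function $\ell:\G\to[0,\infty)$
such that $\ell(1)=0$, $\ell(g^{-1})=\ell(g)$, and $\ell(gh)\le\ell(g)+\ell(h)$.
We give $\G$ the pseudo--metric $\ell(g^{-1}h)$ and the basepoint $1$, and put
$$\|g\|=\sup_{h\in\G}\ell(h^{-1}gh).$$
This function is symmetric, subadditive, and invariant under conjugation. If $\G$
acts transitively by isometries on $X$ and $\ell(g)=dist(o,go)$, then the metric
space associated to $\G$ is $X$, and $\|g\|$ is the supremum of the displacements
of points of $X$ under $g$.

\begin{defn}
Let $0<\eta\le1$. The pair $(\G,\ell)$ is {\it $\eta$--fine} if
\begin{enumerate}
\item[(F1)] there is a finite set $\Phi\subseteq\G$ such that each $g\in\G$
satisfies $\|\gamma^{-1}g\|\le\eta$ for some $\gamma\in\Phi$;
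\item[(F2)] each $g\in\G$ is a product $u_1\ldots u_k$ with $\|u_j\|\le\eta$ for
all $j$ and $\sum\ell(u_j)=\ell(g)$.
\end{enumerate}
\end{defn}

\begin{lem}\label{lie}
Let $\G$ and $\Lambda$ be as in Theorem \ref{hom}, and let $\ell$ come from an
invariant Riemannian metric on $\G/\Lambda$. Then $(\G,\ell)$ is $\eta$--fine for
every $\eta$.
\end{lem}

\begin{proof}
The function $\|\cdot\|$ is continuous, which gives (F1). Lift a shortest
geodesic from $\Lambda$ to $g\Lambda$ to a path in $\G$ starting at $1$, and
continue it to $g$ inside the connected set $g\Lambda$. A sufficiently fine
subdivision of this path gives (F2).
\end{proof}

\section{Almost homomorphisms and small cancellation words}

Our first lemma adapts Rolli's construction \cite{Ro} of
$\e$--representations of free groups, a notion due to Kazhdan \cite{Ka}. For
abelian targets, similar constructions in hyperbolic groups appear in \cite{HO}.

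\begin{lem}\label{qh}
Let $P$ be a non--elementary torsion--free hyperbolic group and let $(\G,\ell)$
be $\eta$--fine. For every sufficiently large $d$ there is a map $\rho:P\to\G$
such that
\begin{enumerate}
\item[(a)] $\rho(1)=1$, $\rho(g^{-1})=\rho(g)^{-1}$, and
$\|\rho(gh)^{-1}\rho(g)\rho(h)\|\le15\eta$ for all $g,h$;
\item[(b)] $\ell(\rho(g))\le2|g|/d$ for all $g$;
\item[(c)] for each $\gamma\in\G$ there is $g\in P$ with
$\|\rho(g)^{-1}\gamma\|\le\eta$ and $|g|\le d(\ell(\gamma)+3\eta)$.
\end{enumerate}
\end{lem}

\begin{proof}
Fix a large $\Theta$ in Lemma \ref{proj}. The implied constants below do not
depend on $d$. Factor each element of $\Phi$ as in (F2), and let $U$ be the
finite set of all factors. Choose integers $n_u>0$, $u\in U$, such that the
numbers $t_u=|a^{n_u}|$ are pairwise more than $2\sqrt d$ apart and
$$d\ell(u)+2\sqrt d\le t_u\le d\ell(u)+O(\sqrt d).$$
Define $\varphi:\R\to\G$ by $\varphi(\pm t)=u^{\pm1}$ if $|t-t_u|<\sqrt d$, and
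$\varphi=1$ elsewhere. Then $\|\varphi(t)\|\le\eta$ and
$\ell(\varphi(t))\le|t|/d$.

The cosets of $\langle a\rangle$ are invariantly oriented by the powers of $a$.
For $W\in[A,B]$ put $t_W(A,B)=\pm d_W(A,B)$, with the plus sign if the projection
of $A$ to $W$ precedes that of $B$. Multiplying in the order of $[A,B]$, we set
$$\rho(A,B)=\prod_{W\in[A,B]}\varphi(t_W(A,B)),\qquad
\rho(g)=\rho(\langle a\rangle,g\langle a\rangle).$$
The function $\rho(A,B)$ is invariant and $\rho(B,A)=\rho(A,B)^{-1}$.

Consider three cosets $A,B,E$. By Lemma \ref{proj}(a), the intersection of
$[A,B]$ and $[A,E]$ is an initial segment of both. Let $W_A$ be its last element
and $x_A=\rho(A,W_A)$; if the intersection is empty, put $x_A=1$. Define
$W_B,x_B,W_E,x_E$ in the same way. The coset $W_B$ cannot precede $W_A$ in
$[A,B]$. Otherwise both $d_{W_B}(W_A,B)$ and $d_{W_B}(W_A,E)$ would be at most
$\Theta/10$, whereas $d_{W_B}(B,E)>\Theta$. Hence Lemma \ref{proj} gives
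$\rho(A,B)=x_A\,y\,x_B^{-1}$, where $y$ is a product of at most five values of
$\varphi$. The same holds for the other two sides. Thus
$\rho(A,B)\rho(B,E)\rho(E,A)$ is conjugate to a product of at most $15$ values of
$\varphi$, which proves (a).

For each $W\in[\langle a\rangle,g\langle a\rangle]$, a geodesic from $1$ to $g$
runs close to $W$ along a segment whose length differs from $|t_W|$ by a bounded
amount. These segments have bounded overlaps, and neither bound depends on
$\Theta$. As $\Theta$ is large, $\sum|t_W|\le2|g|$. This proves (b).

Let $\gamma=u_1\ldots u_k\in\Phi$. Fix $c\in P\setminus\langle a\rangle$ and put
$g=ca^{n_{u_1}}c\ldots ca^{n_{u_k}}c$. This word labels a quasi--geodesic with
constants independent of $d$. The coset containing its $j$th power of $a$ has
$t_W=t_{u_j}+O(1)$, and all other cosets have $d_W=O(1)$. Therefore
$\rho(g)=\gamma$ and $|g|\le d\ell(\gamma)+O(\sqrt d)$. Now (c) follows from
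(F1).
\end{proof}

Next we need exponentially many relators, with constants that do not depend on
the group. Fix an even integer $m\ge50/\mu$ and an integer
$c_0\ge\max\{300,100/\alpha_0\}$.

\begin{lem}\label{words}
Let $P$ be admissible, $H=P\ast F_2$, and $c>0$. Let $r$ be a sufficiently large
integer and $b=c_0r$. Suppose that $S$ is a subset of the ball of radius $3r$ in
$H$, and that $D$ is a subset of the sphere of radius $b$ in $P$ containing at
least the fraction $c$ of this sphere. Then there are elements $p_{s,j}\in D$
such that shortest conjugates of the elements
$$w_s=s^{-1}p_{s,1}p_{s,2}^{-1}\ldots p_{s,m-1}p_{s,m}^{-1},\qquad s\in S,$$
satisfy the hypotheses of Lemma \ref{sc} with $L=0.7mb$.
\end{lem}

\begin{proof}
Here $O(1)$ denotes quantities bounded independently of $r$. Let
$\alpha\ge\alpha_0$ be the growth rate of $P$, so that the sphere of radius $t$
has $e^{\alpha t+o(t)}$ elements. Fix a geodesic word for each element of $D$.
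Say that two elements {\it clash} if their words have subwords $u,u'$ of length
at least $b/10$ such that $u'=yu^{\pm1}z$ in $H$, where $|y|,|z|\le\sqrt b$.

Given one element, there are $e^{o(b)}$ possibilities for $u'$ and at most
$e^{0.9\alpha b+o(b)}$ possibilities for the two remaining parts of the other
element. A greedy choice therefore gives at least $e^{\alpha b/11}\ge
m\,9^{3r}\ge m\,\sharp S$ pairwise non--clashing elements of $D$. We use distinct
ones as the $p_{s,j}$ and call them {\it blocks}.

Consider the periodic broken geodesic with sides
$s^{-1}p_{s,1},p_{s,2}^{-1},\ldots,p_{s,m}^{-1}$. We have $|s|\le b/100$, and
distinct blocks do not clash. Hence the Gromov products at its vertices are at
most $0.11b+O(1)$, while its sides have length at least $0.99b$. Let $A_s$ be the
axis of a shortest conjugate of $w_s$, translated so as to be
$w_s$--invariant. By the local--to--global property of broken geodesics, $A_s$
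follows the successive blocks within distance $O(1)$. It does so along segments
of length at least $0.75b$, separated by gaps of length at most $0.02b$. In
particular, its period lies in $[L,2L]$.

Suppose that $A_s$ and $hA_{s'}$ stay within $O(1)$ of each other along a segment
of length at least $10b$. Every block segment of $A_s$ contained in it shares a
part of length $b/5$ with a block segment of $hA_{s'}$, so the two blocks are
equal. Applying this to two consecutive blocks, we conclude:
\begin{enumerate}
\item[($\ast$)] $s=s'$, the two axes run in the same direction, and on the
overlap $h$ shifts $A_s$ along itself by at most $b+O(1)$ modulo the period.
\end{enumerate}

Now let the overlap have length $\mu L\ge35b$. After multiplying $h$ by a power
of $w_s$, we may assume that the shift itself is at most $b+O(1)$. We must show
that $h=1$. Otherwise $h$ has infinite order, and a part of the overlap of length
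$20b$ lies within $O(1)$ of an axis of $h$. Indeed, this follows from
hyperbolicity if the shift exceeds a suitable constant. If it does not, then $h$
belongs to one of finitely many conjugacy classes, and the points which it moves
by $O(1)$ lie within $O(1)$ of its axis because its centralizer is cyclic.
Consequently some power of $h$ shifts this part along $A_s$ by an amount between
$2b$ and $4b$. This contradicts ($\ast$).
\end{proof}

\section{Main construction}

\begin{prop}\label{transfer}
Let $(\G_i,\ell_i)$ be $\eta_i$--fine, $i\in\N$. There are a $2$--generated group
$G$ and integers $d_1<d_2<\ldots$ such that, for every ultrafilter $\nu$ with
$\lim_\nu\eta_i=0$, the cone $\lim_\nu(G,\frac1{d_i}dist)$ is bi--Lipschitz
equivalent to $T\times\lim_\nu\G_i$ for some $\R$--tree $T$.
\end{prop}

We first describe one step of the construction. Let $P$ be admissible, let
$(\G,\ell)$ be $\eta$--fine, and put $H=P\ast F_2$. Apply Lemma \ref{qh} to
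$F_2$, with some fixed value of the parameter, to get $\rho:F_2\to\G$. Then take
a large integer $d$, set
$$r=\lceil d\sqrt\eta\,\rceil,$$
and apply Lemma \ref{qh} with this $d$ to get $\rho:P\to\G$. Extend $\rho$ to $H$
by multiplying its values on the syllables of the normal form. When two normal
forms are multiplied, at most one pair of syllables merges without cancelling.
Hence assertion (a) of Lemma \ref{qh} holds on all of $H$. Since $\ell$ is
bounded and $r$ is large,
\begin{equation}\label{corr}
\text{for each $\gamma\in\G$ there is $f\in F_2$ with $|f|\le r$ and }
\|\rho(f)^{-1}\gamma\|\le\eta .
\end{equation}

Put $S=\{s\in H: |s|\le3r,\ \|\rho(s)\|\le50\eta\}$. By (F1), the sphere of
radius $c_0r$ in $P$ has a subset $D$, containing at least the fraction
$1/\sharp\Phi$ of it, such that $\|\rho(p)\rho(p')^{-1}\|\le2\eta$ for all
$p,p'\in D$. Let $w_s$ be the elements given by Lemma \ref{words}, and let $N$ be
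their normal closure in $H$.

\begin{lem}\label{step}
\begin{enumerate}
\item[(a)] If $g\in N$, then $\|\rho(g)\|\le C\sqrt\eta\,|g|/d$.
\item[(b)] Each $g\in H$ is equal modulo $N$ to an element of $P$ of length at
most $C(|g|+d\,\ell(\rho(g))+r)$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) By the choice of $S$ and $D$, we have $\|\rho(w_s)\|\le C\eta$. Since
$\|\cdot\|$ is invariant under conjugation, a bound of the same form holds for
all conjugates of $w_s^{\pm1}$. By Lemma \ref{sc}, $g$ is a product of at most
$C|g|/r$ such conjugates. Thus $\|\rho(g)\|\le C\eta|g|/r$.

(b) Suppose first that $\|\rho(g)\|\le16\eta$. Choose vertices
$1=g_0,\ldots,g_k=g$ on a geodesic so that $|g_{j-1}^{-1}g_j|\le r$ and
$k\le|g|/r+1$. By (\ref{corr}), there are $f_j\in F_2$ with $|f_j|\le r$ and
$\|\rho(g_jf_j)\|\le16\eta$, and we may take $f_0=f_k=1$. Then $g$ is the product
of the elements $(g_{j-1}f_{j-1})^{-1}(g_jf_j)$. They belong to $S$, so each of
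them is equal modulo $N$ to an element of $P$ of length at most $mc_0r$.

In general, Lemma \ref{qh}(c) gives $p\in P$ such that $|p|\le
d\,\ell(\rho(g))+3r$ and $\|\rho(p^{-1}g)\|\le16\eta$. We apply the previous
paragraph to $p^{-1}g$.
\end{proof}

By Lemma \ref{step}(b), the map $P\to H/N$ is onto. By Lemma \ref{sc}, it is
injective on the ball of radius $r/C$, and $H/N$ is admissible.

\begin{proof}[Proof of Proposition \ref{transfer}]
Starting with $P_0$, apply this step to $P_{i-1}$ and $\G_i$ to get $d_i$, $r_i$,
$H_i$, $\rho_i$, $N_i$, and $P_i=H_i/N_i$. Let $G$ be the direct limit of the
$P_i$. We let $d_i$ grow so fast that the ball of radius $id_i$ in $P_i$ maps
isometrically onto the corresponding ball in $G$. Then the cone in question is
$X=\lim_\nu(P_i,\frac1{d_i}dist)$.

Let $Z_i$ be the Cayley graph of $P_i$ with respect to all four generators of
$H_i$. It is $Cr_i$--hyperbolic, and $\lim_\nu r_i/d_i=0$. Hence
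$T=\lim_\nu(Z_i,\frac1{d_i}dist)$ is an $\R$--tree. Define
$$\Psi:X\to T\times\lim\nolimits_\nu\G_i,\qquad
\Psi((g_i))=\big((g_i),(\rho_i(\tilde g_i))\big),$$
where $\tilde g_i\in H_i$ are preimages of $g_i$ of length $O(d_i)$. By Lemma
\ref{step}(a), the choice of preimages does not matter. Taking shortest preimages
in $P_{i-1}$, we see from Lemma \ref{qh}(b) that $\ell_i(\rho_i(\tilde g_i))$ is
bounded.

Take two points $(g_i)$, $(g_i')$ at distance $x$ in $X$. Let $t$ and $y$ be the
distances between their images in the two factors. Clearly $t\le x$. By Lemmas
\ref{qh}(a) and \ref{step}(a), we have $y=\lim_\nu\ell_i(\rho_i(q_i))$ for any
preimages $q_i$ of $g_i^{-1}g_i'$ of length $O(d_i)$. If the $q_i$ are shortest
preimages in $P_{i-1}$, Lemma \ref{qh}(b) gives $y\le2x$. If they are shortest
preimages in $H_i$, Lemma \ref{step}(b) gives $x\le C(t+y)$. Thus $\Psi$ is well
defined and is a bi--Lipschitz embedding.

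Finally, take a point of $T$, represented by elements $h_i\in H_i$ of length
$O(d_i)$, and a point $(\gamma_i)$ of $\lim_\nu\G_i$. By (\ref{corr}), there are
$f_i$ with $|f_i|\le r_i$ and $\|\rho_i(h_if_i)^{-1}\gamma_i\|\le16\eta_i$. By
Lemma \ref{step}(b), the images of $h_if_i$ define a point of $X$, and $\Psi$
sends it to the given pair. So $\Psi$ is onto.
\end{proof}

\section{Realization of the homotopy type}

In this section we fix an ultrafilter $\nu$ and prove the following.

\begin{prop}\label{model}
Suppose that $M$ satisfies (M1) and (M2). There are finite $\frac1n$--fine groups
$\G^n$, $n\in\N$, with rational--valued length functions, such that
$\lim_\nu\G^n$ is weakly homotopy equivalent to $M$.
\end{prop}

\subsection{Cochains on labelled simplices}

Take finite abelian groups $A_1,\ldots,A_k$ and integers $p_1,\ldots,p_k\ge2$.
The corresponding {\it labelled simplex} on $n$ vertices is the following
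$\Delta$--complex $K$. A simplex of $K$ is a non--empty subset of
$\{1,\ldots,n\}$ together with a label from $A_j$ on each of its
$(p_j-1)$--dimensional faces, for each $j$. Faces are obtained by restricting
labels. (Independent labels on faces are familiar from the theory of exchangeable
arrays \cite{Al}.) We use the uniform probability measure in each dimension. A
random face of a random simplex is again uniformly distributed.

Our coefficient groups are $\R$, $\R/\Z$, and their subgroups. Finite cyclic
groups are regarded as subgroups of $\R/\Z$. For a cochain $z$ let $|z|$ be the
mean of $\min\{1,|z(\sigma)|\}$, where $|z(\sigma)|$ is the distance to $0$. For
a $q$--cochain we have $|\delta z|\le(q+2)|z|$. We say that $z$ is {\it supported
at} a vertex $v$ if it vanishes on all simplices not containing $v$.

We use random cones, as in \cite{MW}. Choose a random vertex $w$. For each
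simplex $\sigma$ of $K$ not containing $w$, choose independently and uniformly
the labels of the top face of a cone $w\sigma$. The other faces of $w\sigma$
which contain $w$ get the labels chosen for the faces of $\sigma$. Put
$hz(\sigma)=[w\sigma:\sigma]\,z(w\sigma)$, where the bracket is the incidence
sign, and put $hz(\sigma)=0$ if $w\in\sigma$. For a $q$--cochain $z$, $q\ge1$,
the usual computation for a cone gives
\begin{equation}\label{cone}
z=\delta hz+h\delta z+Ez,
\end{equation}
where $Ez(\tau)=0$ if $w\notin\tau$, and $Ez(\tau)=z(\tau)-z(w\tau')$ if $\tau'$
is the face of $\tau$ opposite to $w$. The random cone over a random simplex is
uniformly distributed, so
\begin{equation}\label{exp}
\mathbb E|hz|\le|z|,\qquad \mathbb E|Ez|\le\tfrac{2(q+1)}n|z|.
\end{equation}

\begin{lem}\label{prim}
Let $q\ge1$ and $n\ge16(q+1)$.
\begin{enumerate}
\item[(a)] Every $q$--cocycle $z$ with coefficients in a finite group
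$A\le\R/\Z$ equals $\delta u$ for some $A$--valued $u$ with $|u|\le8|z|$. If $z$
is supported at $v$, then $u$ can be chosen supported at $v$.
\item[(b)] There is a linear right inverse $Z^q(K;\Q)\to C^{q-1}(K;\Q)$ of
$\delta$ which has norm at most $2$ in both the $L^1$ and the $L^\infty$ norms,
and which commutes with all automorphisms of $K$ fixing the vertices.
\end{enumerate}
\end{lem}

\begin{proof}
(a) By (\ref{exp}) and Markov's inequality, some cone has $w\ne v$,
$|hz|\le4|z|$, and $|Ez|\le|z|/2$. If $z$ is supported at $v$, then so are $hz$
and the cocycle $Ez=z-\delta hz$. Repeat the argument with $Ez$, and so on. The
process stops because there are finitely many cochains.

(b) Let $\bar h$ and $\bar E$ be the expectations of $h$ and $E$. They commute
with the automorphisms in question. In both norms they are bounded by $1$ and
$1/2$, respectively. On cocycles $\delta\bar h=1-\bar E$, so we can take $\bar
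h(1-\bar E)^{-1}$.
\end{proof}

Now let $K^n$ be any sequence of labelled simplices, where $K^n$ has $n$
vertices. Let $A$ be $\R$, $\Z$, $\R/\Z$, or a finite cyclic group. A sequence of
cochains $z_n\in C^q(K^n;A)$ is {\it tight} if $\lim_\nu{\rm
Prob}(|z_n(\sigma)|>t)\to0$ as $t\to\infty$. The classes of tight sequences form
a closed subgroup $\cC^q(A)$ of $\lim_\nu C^q(K^n;A)$. Let $\cZ^q(A)$ be the
kernel of $\delta:\cC^q(A)\to\cC^{q+1}(A)$.

\begin{lem}\label{res}
The groups $\cC^q(A)$ are contractible and LC, and $\cZ^0(A)=A$. The map
$\delta:\cC^q(A)\to\cZ^{q+1}(A)$ is an open epimorphism and a Serre fibration.
\end{lem}

\begin{proof}
Enumerate the $q$--simplices of $K^n$, and replace a cochain by $0$ on the
initial fraction $t$ of them (cf.\ \cite{HM}). In the limit this is a contraction
of $\cC^q(A)$ which is $1$--Lipschitz in each variable and preserves balls
centered at $0$. For a $0$--cochain we have $z-z(w)=h\delta z$, so $\cZ^0(A)$
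consists of the constants.

Let $(z_n)\in\cZ^{q+1}(A)$. Choose $t_j$ with $\lim_\nu{\rm
Prob}(|z_n(\sigma)|>t_j)\le4^{-j}$. By Markov's inequality, for each $n$ there is
a cone for which $|hz_n|$, $|h\delta z_n|$, and $|Ez_n|$ are at most $8$ times
their expectations, and
$${\rm Prob}(|hz_n(\sigma)|>t_j)\le2^{j+2}\,{\rm Prob}(|z_n(\sigma)|>t_j)
\quad\text{for all }j\ge1.$$
Then $u=(hz_n)$ is tight, $|u|\le8|z|$, and $\delta u=z$ by (\ref{cone}) and
(\ref{exp}). So $\delta$ is onto and open. By Lemma \ref{fib} and induction on
$q$, it is a Serre fibration and $\cZ^{q+1}(A)$ is LC.
\end{proof}

\subsection{The finite models}

We do not distinguish simplicial sets from their realizations. Refining the
Postnikov tower \cite[\S25]{May}, we see that $M$ is weakly equivalent to the
inverse limit of a tower of fibrations $M_0\leftarrow M_1\leftarrow\ldots$ of the
following form. The space $M_0$ is a point. For each $k\ge1$ we have a cyclic
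group $\Pi_k$ (possibly trivial), an integer $m_k\ge2$, and a normalized cocycle
$\kappa_k\in Z^{m_k+1}(M_{k-1};\Pi_k)$. A $q$--simplex of $M_k$ is a tuple of
cochains $c_j\in C^{m_j}(\Delta^q;\Pi_j)$ such that
\begin{equation}\label{post}
\delta c_j=\kappa_j(c_1,\ldots,c_{j-1}),\qquad j=1,\ldots,k.
\end{equation}
The right hand side denotes the pullback of $\kappa_j$. Its value on a simplex is
a fixed function of the values of $c_1,\ldots,c_{j-1}$ on the faces of this
simplex. We have $m_k\to\infty$. By (M2), $m_k\ge3$ whenever $\Pi_k=\Z$. Put
$p_k=m_k$ if $\Pi_k$ is finite and $p_k=m_k-1$ otherwise. Thus $p_k\ge2$.

For a $\Delta$--complex $K$, let $M_k(K)$ be the set of solutions of (\ref{post})
in cochains on $K$. The norm of a tuple of cochains is the sum of the norms of
its entries. Let $k(n)$ be the largest $k\le n$ such that $n\ge16(m_j+2)$ for all
$j\le k$.

Fix $n$. Below, the words {\it bounded} and {\it Lipschitz} refer to constants
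which may depend on $k$ but not on $n$. By induction on $k\le k(n)$ we construct:
\begin{itemize}
\item a labelled simplex $K_k$ on $n$ vertices, with parameters $A_j,p_j$,
$j\le k$;
\item a set $X_k$ of tuples $(z_1,\ldots,z_k)$, where $z_j\in
C^{p_j}(K_{j-1};A_j)$;
\item a finite group $\G_k$ which acts on $K_k$, fixing the vertices, and acts
transitively on $X_k$;
\item an equivariant Lipschitz map $f_k:X_k\to M_k(K_k)$ whose values consist of
cochains bounded in $L^\infty$.
\end{itemize}

The complex $K_0$ is the ordinary simplex, and $X_0$ and $\G_0$ are trivial.
Suppose that level $k-1$ has been constructed. Write $p=p_k$, and for $x\in
X_{k-1}$ put $\kappa(x)=\kappa_k(f_{k-1}(x))$. This cocycle is bounded, and it is
an equivariant Lipschitz function of $x$.

If $\Pi_k$ is finite, set $A_k=\Pi_k$ and $\theta(x)=\kappa(x)$. If $\Pi_k=\Z$,
let $\beta(x)$ be the rational primitive of $\kappa(x)$ given by Lemma
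\ref{prim}(b), and set $\theta(x)=-\beta(x)\bmod\Z$. In this case let $A_k$ be a
finite subgroup of $\R/\Z$, of order at least $n$, which contains all values of
all $\theta(x)$. In both cases $\theta:X_{k-1}\to Z^{p+1}(K_{k-1};A_k)$ is
equivariant and Lipschitz. Define
$$X_k=\{(x,z): x\in X_{k-1},\ \delta z=\theta(x)\},\qquad
\G_k=C^{p-1}(K_{k-1};A_k)\rtimes\G_{k-1}.$$

A simplex of $K_k$ is a pair $(\sigma,\lambda)$, where $\sigma$ is a simplex of
$K_{k-1}$ and $\lambda$ is an $A_k$--valued $(p-1)$--cochain on $\sigma$.
Elements $g\in\G_{k-1}$ and $u\in C^{p-1}(K_{k-1};A_k)$ act by
\begin{align*}
g(x,z)&=(gx,gz), & u(x,z)&=(x,z+\delta u),\\
g(\sigma,\lambda)&=(g\sigma,\lambda), &
u(\sigma,\lambda)&=(\sigma,\lambda-u|_\sigma).
\end{align*}
By Lemma \ref{prim}(a), $X_k\to X_{k-1}$ is onto and $\G_k$ is transitive on
$X_k$.

We identify cochains on $K_{k-1}$ with their pullbacks to $K_k$, which have the
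same norm. The new labels form a cochain $\lambda\in C^{p-1}(K_k;A_k)$, and we
have $g\lambda=\lambda$ and $u\lambda=\lambda+u$. Hence $z+\delta\lambda$ depends
equivariantly on $(x,z)$. Put $f_k(x,z)=(f_{k-1}(x),c)$, where
\begin{equation}\label{c}
c=\begin{cases} z+\delta\lambda & \text{if $\Pi_k$ is finite,}\\
\beta(x)+\delta\{z+\delta\lambda\} & \text{if }\Pi_k=\Z,\end{cases}
\end{equation}
and $\{\cdot\}:\R/\Z\to[0,1)$ is the fractional part. In the second case $c$ is
bounded, and it is integral because $\delta z=-\beta(x)\bmod\Z$. In both cases
$\delta c=\kappa(x)$.

It remains to check that $c$ is Lipschitz in $(x,z)$, although the fractional
part is discontinuous. On the simplices of $K_k$ lying over a given $p$--simplex
of $K_{k-1}$, the value of $\delta\lambda$ is uniformly distributed in $A_k$. For
$s,s'\in A_k$, the mean of $|\{s+t\}-\{s'+t\}|$ over $t\in A_k$ equals
$2\{s-s'\}(1-\{s-s'\})\le2|s-s'|$. Therefore
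\begin{equation}\label{frac}
|\{z+\delta\lambda\}-\{z'+\delta\lambda\}|\le2|z-z'|,
\end{equation}
and the induction is complete.

\subsection{The length function}

A {\it move at a vertex $v$} is a pair of points of $X_k$ whose difference is
supported at $v$. Let $\G_k(v)$ be the normal subgroup of $\G_k$ consisting of
the elements which fix all simplices of $K_k$ not containing $v$. It consists of
the products $ug$, where $u$ is supported at $v$ and $g\in\G_{k-1}(v)$. Its
elements change each point of $X_k$ by a move at $v$.

\begin{lem}\label{moves}
\begin{enumerate}
\item[(a)] Every move at $v$ is realized by an element of $\G_k(v)$.
\item[(b)] The stabilizer of a point of $X_k$ is generated by its intersections
with the subgroups $\G_k(v)$.
\item[(c)] Given a move from $x$ to $x'$ in $X_{k-1}$ and a point $(x,z)\in X_k$,
there is a move from $(x,z)$ to some $(x',z')$ with $|z-z'|\le L_k|x-x'|$, where
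$L_k$ does not depend on $n$.
\item[(d)] Any two points $(x,z)$ and $(x,z')$ of $X_k$ are joined by a chain of
moves which do not change $x$ and have total norm at most $8(p_k+1)|z-z'|$.
\end{enumerate}
\end{lem}

\begin{proof}
We use Lemma \ref{prim}(a) and induction on $k$.

(a) Let $(x,z),(x',z')$ be a move at $v$, and take any $g\in\G_{k-1}(v)$ with
$gx=x'$. The cocycle $z'-gz$ is supported at $v$, so it equals $\delta u$ with
$u$ supported at $v$. Then $ug$ realizes the move.

(b) The same argument lifts every element of $\G_{k-1}(v)$ fixing $x$ to an
element of $\G_k(v)$ fixing $(x,z)$. So it suffices to treat elements of the
stabilizer with trivial image in $\G_{k-1}$. These are the cocycles of degree
$p_k-1$. Since $p_k-1\ge1$, such a cocycle is a sum of coboundaries of cochains
concentrated on single simplices. Each of these coboundaries fixes $(x,z)$ and is
supported at a vertex.

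(c) Write $x'=gx$ with $g\in\G_{k-1}(v)$. The cocycle
$\theta(x')-\theta(x)=g\theta(x)-\theta(x)$ is supported at $v$. We add to $z$
its primitive given by Lemma \ref{prim}(a), and recall that $\theta$ is
Lipschitz.

(d) Write $z'-z=\delta u$ with $|u|\le8|z-z'|$, and split $u$ into cochains
concentrated on single simplices.
\end{proof}

Let the {\it cost} of a move be $\sum_j\e_j|z_j-z_j'|$. The rational numbers
$\e_k>0$ are chosen inductively and independently of $n$. We take them so small
that $8(p_k+1)\e_k\le2^{-k}$ and that the lifting in Lemma \ref{moves}(c)
multiplies costs by at most $1+2^{-k}$. Let $dist_k$ be the metric on $X_k$ given
by the least total cost of a chain of moves. It is $\G_k$--invariant.

Clearly $dist_k(x,x')\ge(\min_{j\le k}\e_j)|x-x'|$. To bound $dist_k$ from above,
lift a cheapest chain from $X_{k-1}$ and then apply Lemma \ref{moves}(d). By
induction, this shows that $dist_k(x,x')$ is bi--Lipschitz equivalent to
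$|x-x'|$, uniformly in $n$. It also gives
$dist_k\le(1+2^{-k})dist_{k-1}+2^{-k}$. Hence, if $k\le l$ and $x,x'\in X_l$
project to $\bar x,\bar x'\in X_k$, then
\begin{equation}\label{tower}
dist_k(\bar x,\bar x')\le dist_l(x,x')\le3\big(dist_k(\bar x,\bar x')+2^{-k}\big).
\end{equation}

Put $\G^n=\G_{k(n)}$, choose $o\in X_{k(n)}$, and let
$\ell(g)=dist_{k(n)}(o,go)$.

\begin{lem}\label{fine}
The pair $(\G^n,\ell)$ is $\frac1n$--fine.
\end{lem}

\begin{proof}
Condition (F1) holds since $\G^n$ is finite. Let $U=\bigcup_v\G_{k(n)}(v)$. A
given vertex lies in the fraction $(p+1)/n$ of all $p$--simplices. So
$\|u\|\le\sum\e_j(p_j+1)/n\le1/n$ for $u\in U$.

Take a cheapest chain $o=x_0,\ldots,x_s=go$. Since $U$ is invariant under
conjugation, Lemma \ref{moves}(a) gives $u_j\in U$ with $u_1\ldots u_jo=x_j$ for
all $j$. Then $\sum\ell(u_j)=\ell(g)$. The element $(u_1\ldots u_s)^{-1}g$ fixes
$o$. By Lemma \ref{moves}(b), it is a product of elements of $U$ of length $0$.
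This proves (F2).
\end{proof}

\subsection{Passing to the limit}

For fixed $k$, let $\cX_k$ be the ultralimit of the spaces $X_k$ as $n$ varies.
By (\ref{tower}), the natural map $\lim_\nu\G^n\to\varprojlim\cX_k$ is a
topological embedding. It is onto, since arbitrary lifts of a compatible sequence
of points of the $\cX_k$ form a Cauchy sequence.

We compare $\cX_k$ and $M_k$ by mapping both to a third space. Form the groups
$\cC^q$ and $\cZ^q$ for the sequence $K^n=K_{k(n)}$. Let $\cM_k$ be the space of
solutions of (\ref{post}) with $c_j\in\cC^{m_j}(\Pi_j)$. Here $\kappa_j$ is given
the value $0$ on the negligible set of simplices where one of the earlier
equations fails. It preserves tightness and defines a continuous map
$\cM_{j-1}\to\cZ^{m_j+1}(\Pi_j)$. By Lemma \ref{res}, $\cM_k\to\cM_{k-1}$ is a
Serre fibration whose fibers are cosets of $\cZ^{m_k}(\Pi_k)$.

\begin{lem}\label{left}
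There are weak equivalences $M_k\to\cM_k$ commuting with the projections.
\end{lem}

\begin{proof}
We describe geometric realization by step functions, as in \cite{Dr}. Take a
point with barycentric coordinates $t_0,\ldots,t_q$ in a $q$--simplex
$(c_1,\ldots,c_k)$ of $M_k$. Cut $\{1,\ldots,n\}$ into consecutive intervals of
lengths $t_jn+O(1)$. This gives a monotone map from the vertices of $K^n$ to
those of $\Delta^q$, along which we pull back the $c_j$. In the limit we get a
point of $\cM_k$. The construction is continuous in the $t_j$ and respects faces
and degeneracies, so it defines a map $M_k\to\cM_k$.

Let $L(\Pi,s)$ and $K(\Pi,s)$ be the simplicial groups whose $q$--simplices are
the $s$--cochains and the $s$--cocycles on $\Delta^q$, respectively. The same
construction maps the fibration $K(\Pi,s)\to L(\Pi,s)\to K(\Pi,s+1)$ to the
fibration $\cZ^s(\Pi)\to\cC^s(\Pi)\to\cZ^{s+1}(\Pi)$. Both total spaces are
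contractible, and for $s=0$ both fibers are $\Pi$. By induction,
$K(\Pi,s)\to\cZ^s(\Pi)$ is a weak equivalence for all $s$. Thus $M_k\to\cM_k$ is
a weak equivalence on the fibers over the basepoints, and the lemma follows by
induction on $k$.
\end{proof}

\begin{lem}\label{right}
The maps $\cX_k\to\cM_k$ induced by the $f_k$ are weak equivalences.
\end{lem}

\begin{proof}
Let $p=p_k$, and let $A=\Pi_k$ if $\Pi_k$ is finite and $A=\R/\Z$ otherwise.
Write $\cC_0^q$ and $\cZ_0^q$ for the groups associated to the sequence of
complexes $K_{k-1}$. Pullback gives a map between the fibrations of Lemma
\ref{res} for the two sequences, which is the identity on $\cZ_0^0(A)=A$. As in
the previous proof, it follows that the pullback $j:\cZ_0^p(A)\to\cZ^p(A)$ is a
weak equivalence.

By Lemma \ref{prim}(a), an approximate solution of $\delta z=\theta(x)$ is close
to an exact one. Hence $\cX_k\to\cX_{k-1}$ is the pullback of
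$\delta:\cC_0^p(A)\to\cZ_0^{p+1}(A)$ along $\theta$. In particular, it is a Serre
fibration. By induction, it suffices to check that $f_k$ is a weak equivalence on
one fiber $z+\cZ_0^p(A)$. If $\Pi_k$ is finite, then by (\ref{c}) the map on this
fiber is $j$ up to translations.

Suppose that $\Pi_k=\Z$. Up to translations, the map on the fiber is
$\delta\circ J:\cZ_0^p(\R/\Z)\to\cZ^{p+1}(\Z)$, where
$$J(\zeta)=\{z+\zeta+\delta\lambda\}-\{z+\delta\lambda\}.$$
By (\ref{frac}), $J$ is a well defined continuous map to the complete group
$$\mathcal E=\{y\in\cC^p(\R): \delta y\in\cZ^{p+1}(\Z)\}.$$
Reduction modulo $\Z$ is an open epimorphism $\mathcal E\to\cZ^p(\R/\Z)$ with
kernel $\cC^p(\Z)$. The map $\delta:\mathcal E\to\cZ^{p+1}(\Z)$ is an open
epimorphism because its restriction to $\cC^p(\Z)$ is one. Its kernel is
$\cZ^p(\R)$. Both kernels are contractible and LC: the first by Lemma \ref{res},
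and the second by means of scalar multiplication, which is continuous on tight
classes.

By Lemma \ref{fib}, both epimorphisms are weak equivalences. The composition of
$J$ with the first one is $j$. Hence $J$ is a weak equivalence, and so is
$\delta\circ J$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{model}]
The spaces $M_k$, $\cM_k$, and $\cX_k$ form three towers of Serre fibrations, and
the connectivity of the fibers tends to infinity. So the homotopy groups of each
inverse limit are the eventual homotopy groups of the terms. By Lemmas
\ref{left} and \ref{right}, the maps
$$\varprojlim M_k\longrightarrow\varprojlim\cM_k\longleftarrow
\varprojlim\cX_k=\lim\nolimits_\nu\G^n$$
are weak equivalences. Together with Lemma \ref{fine}, this proves the
proposition.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{hom}]
Up to isomorphism, there are countably many finite groups with rational--valued
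length functions. There are also countably many pairs $\Lambda\le\G$ as in
Theorem \ref{hom}, and for each we fix a length function as in Lemma \ref{lie}.
Enumerate all triples $(\G,\ell,1/n)$ such that $(\G,\ell)$ is of one of these
two kinds and is $\frac1n$--fine. Let $G$ be the group which Proposition
\ref{transfer} assigns to this sequence.

Given $M$, the triples $(\G^n,\ell,1/n)$ from Proposition \ref{model} occur in
the list at distinct places $i(n)$. Apply Proposition \ref{transfer} to the image
of $\nu$ under $n\mapsto i(n)$. We get a cone $\C$ homeomorphic to
$T\times\lim_\nu\G^n$, and hence weakly equivalent to $M$. Since $M$ is a
CW--complex, the equivalence is realized by a map $\iota:M\to\C$. For Theorem
\ref{hom} we argue in the same way with the constant sequence given by Lemma
\ref{lie}, whose ultralimit is $\G/\Lambda$.
\end{proof}

\section{Concluding remarks and questions}

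Tori are the only closed manifolds which are limits of finite homogeneous metric
spaces \cite{Ge}. Theorem \ref{hom} shows that this rigidity disappears for limits
of Cayley graphs once a tree factor is allowed. Proposition \ref{model} shows
that it disappears for finite homogeneous spaces themselves if one allows
non--compact limits and looks only at the weak homotopy type.

The essential use of (M2) is in Lemma \ref{moves}(b). An infinite cyclic summand
of $\pi_2(M)$ would put constant $0$--cochains in the stabilizer, and these are
not generated by cocycles supported at vertices. The condition is not necessary,
since Theorem \ref{hom} covers $S^2$ and $\mathbb CP^n$. We do not know whether
it can be omitted. For example, is $S^2\vee S^2$ weakly equivalent to an
asymptotic cone of a finitely generated group?

The group $G$ is not finitely presented. Otherwise it would coincide with some
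$P_i$, and all its cones would be trees. Does Theorem \ref{main} hold for some
finitely presented group?

\end{document}
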